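\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\Li}{\mathrm{Li}^{\star}}
\newcommand{\tLi}{\widetilde{\mathrm{Li}}^{\star}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Ubar}{\overline{\mathcal{U}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the polylogarithm-star correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Li proved that the values on the unit circle of the shifted multiple star polylogarithms of infinite depth parametrize, bijectively and homeomorphically, the half-plane $\mathrm{Re}\,w\geq\frac12$ punctured at $1$. We give a short proof of this theorem. It starts from the observation that the shifted polylogarithm with binary coordinate $b$ is the expectation of $1/(1-\varphi(b)z)$, where $\varphi$ is the Dubins--Freedman random homeomorphism of $[0,1]$.

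Injectivity is reduced to a single inequality: in the upper half-plane, the argument of this expectation is nondecreasing in $b$. Surjectivity holds because the correspondence extends to a continuous self-map of the closed disc which fixes the boundary. The same formula gives the zeta-star correspondence, the univalence of multiple star polylogarithms, and the derived sets of their shifted values at roots of unity.
\end{abstract}

\subjclass[2020]{11M32, 11G55, 30C45, 60G57}
\keywords{Multiple zeta-star values, multiple polylogarithms, random homeomorphisms, Pick functions}

\maketitle

\section{Introduction}\label{int}
An index is a nonempty finite or infinite sequence of positive integers. The multiple star polylogarithm of a finite index $\bk=(k_1,\ldots,k_r)$ and its shifted version are
\[
\Li_{\bk}(z)=\sum_{n_1\geq\cdots\geq n_r\geq1}\frac{z^{n_1}}{n_1^{k_1}\cdots n_r^{k_r}},
\qquad
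\tLi_{\bk}(z)=\frac{\Li_{\bk}(z)}{z}.
\]
On the unit circle $S^1$ the terms are added in the order of increasing $n_1$. For $k_1\geq2$, the value at $z=1$ is the multiple zeta-star value $\zeta^{\star}(\bk)$. For an infinite index $\bk=(k_1,k_2,\ldots)$, both functions are defined as limits along the truncations $(k_1,\ldots,k_r)$.

Write $\widehat{\mathcal{T}}$ for the set of infinite indices, and let
\[
\mathcal{T}=\big\{\bk\in\widehat{\mathcal{T}}\,\big|\,k_1\geq2,\ \bk\neq(2,1,1,\ldots)\big\}.
\]
Li \cite{lit} and, independently, Hirose, Murahara and Onozuka \cite{hmo} showed that $\bk\mapsto\tLi_{\bk}(1)$ is a bijection from $\mathcal{T}$ onto $(1,+\infty)$. This is known as the zeta-star correspondence; see \cite{lider} for later developments. It is conveniently described by the binary coordinate
\[
\beta(\bk)=\sum_{j}2^{-(k_1+\cdots+k_j)}.
\]
By uniqueness of nonterminating binary expansions, $\beta$ is a bijection from $\widehat{\mathcal{T}}$ onto $(0,1]$, and $\beta(\mathcal{T})=(0,\frac12)$. We give $\widehat{\mathcal{T}}$ the topology which makes this bijection a homeomorphism. The finite indices correspond under $\beta$ to the dyadic rationals in $(0,1)$.

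In \cite{li}, Li extended the correspondence from $z=1$ to the whole unit circle. Our purpose is to give a simpler proof of the results of that paper, which we now recall. Put
\[
\Lambda=\mathbb{C}\setminus[1,+\infty),\qquad
\mathcal{D}=\{z\,|\,\re z<1\},\qquad
\mathcal{U}=\{u\,|\,|u|<1\},
\]
\[
\mathcal{H}=\{w\,|\,\re w\geq\tfrac12\},\qquad
\mathcal{H}^{o}=\{w\,|\,\re w>\tfrac12\}.
\]

\begin{Thm}[Li]\label{cm}
Let $\bk$ be a finite or infinite index.

$(i)$ The Taylor coefficients of $\tLi_{\bk}$ form a completely monotone sequence, and $\tLi_{\bk}(z)$ extends to $\Lambda$ as $\int(1-tz)^{-1}d\mu(t)$ for a probability measure $\mu$ on $[0,1]$. If $\bk$ is infinite, the limits defining $\Li_{\bk}$ and $\tLi_{\bk}$ are locally uniform on $\Lambda$.

$(ii)$ The functions $\Li_{\bk}$ and $\tLi_{\bk}$ are univalent on $\mathcal{D}$.
\end{Thm}

The main theorem of \cite{li} is the polylogarithm-star correspondence. It concerns the sets
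\[
\widetilde{\mathcal{ST}}=\big((S^1\setminus\{1\})\times\widehat{\mathcal{T}}\big)\cup\big(\{1\}\times\mathcal{T}\big)\subseteq S^1\times\widehat{\mathcal{T}},
\qquad
X=\Ubar\setminus\big(\{0\}\cup[\tfrac12,1]\big).
\]

\begin{Thm}[Li]\label{one}
The formula $\eta_{\mathcal{S}}(z,\bk)=\tLi_{\bk}(z)$ defines a bijection
\[
\eta_{\mathcal{S}}:\widetilde{\mathcal{ST}}\longrightarrow\mathcal{H}\setminus\{1\}.
\]
Furthermore, $\tau_{\mathcal{S}}(z,\bk)=z\beta(\bk)$ is a homeomorphism from $\widetilde{\mathcal{ST}}$ onto $X$, and $\eta_{\mathcal{S}}\circ\tau_{\mathcal{S}}^{-1}$ is a homeomorphism from $X$ onto $\mathcal{H}\setminus\{1\}$.
\end{Thm}

\begin{Cor}[\cite{hmo,lit,li}]\label{slices}
Evaluation of $\tLi_{\bk}$ at $z=1$ is a bijection from $\mathcal{T}$ onto $(1,+\infty)$. Evaluation at $z=-1$ is a bijection from $\widehat{\mathcal{T}}$ onto $[\frac12,1)$.
\end{Cor}

Let $\mathcal{C}^{\star}$ consist of the numbers $\tLi_{\bk}(z)$ with $\bk$ a finite index, $z$ a root of unity, and $(k_1,z)\neq(1,1)$.

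\begin{Thm}[Li]\label{cyc}
The countable set $\mathcal{C}^{\star}$ lies in $\mathcal{H}^{o}$ and is dense there. For every $n\geq1$, its $n$-th derived set is $\mathcal{H}$.
\end{Thm}

The only earlier proof of Theorem \ref{one} that we know is the one in \cite{li}. It establishes a strict likelihood-ratio order between the representing densities of finite indices. Closure properties of the Hausdorff--Stieltjes class, together with a computation of atoms at $0$, then control the modulus and the argument of $\tLi_{\bk}-1$. These results are carried over to infinite indices in a second pass. The proof ends with tail estimates for continuity in the index, a properness argument and invariance of domain, and it quotes the zeta-star correspondence for the slice $z=1$.

Our proof differs in three ways. First, all indices are treated at once through the formula
\begin{equation}\label{main}
\tLi_{\bk}(z)=H_{\beta(\bk)}(z),\qquad H_b(z)=\E\,\frac1{1-\varphi(b)z},
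\end{equation}
where $\varphi$ is a random increasing homeomorphism of $[0,1]$. Limits and continuity in the index are then instances of the convergence theorems for integrals. Secondly, we separate the curves by means of $\log H_b$ instead of $H_b-1$. This needs only the weak inequality $\arg H_a\leq\arg H_b$ for $a\leq b$ in the upper half-plane, and no densities, atoms or growth conditions appear. Thirdly, we work on the closed disc, where surjectivity and continuity of the inverse are immediate. Beyond basic analysis, the proofs use two classical theorems: Nevanlinna's representation of Pick functions and the no-retraction theorem for the disc.

\begin{rem}
Several ideas come from earlier work. The laws of the variables $\varphi(b)$ are the representing measures of \cite{li}, and Lemma \ref{DF}, $(ii)$, is the probabilistic form of the two integral operators used there. From \cite{li} we also take the plan of obtaining Pick functions from a likelihood-ratio order, one for a change of index and one for a change of angle. The link between this order and Pick quotients goes back to Ruscheweyh, Salinas and Sugawa \cite{rss}, and its formulation by antisymmetric kernels is that of Shanthikumar and Yao \cite{sy}. The random homeomorphism is due to Dubins and Freedman \cite{df}; see also \cite{gmw,koz}. For a finite index and $z=1$, formula \eqref{main} amounts to the multiple integral in Theorem 1.1 of \cite{lit}, which is credited there to Zlobin. Another connection between random subdivisions of an interval and multiple zeta sums is studied in \cite{dpt}.
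\end{rem}

Formula \eqref{main} is proved in Section \ref{sec:random}, and Theorem \ref{cm} is read off from it in Section \ref{sec:cm}. Section \ref{sec:separation} contains the separation argument. Theorem \ref{one} and Corollary \ref{slices} follow in Section \ref{sec:correspondence}, and Theorem \ref{cyc} in Section \ref{sec:cyclotomic}.

\section{A random homeomorphism and multiple star polylogarithms}\label{sec:random}
The dyadic intervals of level $m\geq0$ are the intervals $[j2^{-m},(j+1)2^{-m}]$ with $0\leq j<2^m$. To the dyadic intervals $I$ attach independent random variables $U_I$, uniform on $(0,1)$. Put $\varphi(0)=0$ and $\varphi(1)=1$, and define $\varphi$ at the midpoint of each dyadic interval $[a,b]$, level by level, by
\begin{equation}\label{midpoint}
\varphi\Big(\frac{a+b}2\Big)=\varphi(a)+U_{[a,b]}\big(\varphi(b)-\varphi(a)\big).
\end{equation}
The following properties are well known \cite{df,gmw,koz}. We include their proofs.

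\begin{lem}\label{DF}
$(i)$ Almost surely, $\varphi$ extends to an increasing homeomorphism of $[0,1]$. One has $\E\,\varphi(b)=b$ for all $b\in[0,1]$.

$(ii)$ Let $\varepsilon\in\{0,1\}$ and $c\in[0,1]$. Then $\varphi(\frac{\varepsilon+c}2)$ has the same law as
\[
(1-U)\varepsilon+U\varphi(c),
\]
where $U$ is uniform on $(0,1)$ and independent of $\varphi$.
\end{lem}

\begin{proof}
For $(i)$, note that $\varphi$ is strictly increasing on the dyadic rationals. Let $Q_m$ be the sum of the squares of its increments over the intervals of level $m$. Since $\E(U_I^2+(1-U_I)^2)=2/3$, we have $\E\,Q_m=(2/3)^m$. Hence $\sum_mQ_m$ is almost surely finite, and the largest increment of level $m$ tends to $0$. Thus $\varphi$ is uniformly continuous, and its continuous extension is strictly increasing. The identity $\E\,\varphi(b)=b$ follows from \eqref{midpoint} for dyadic $b$, and then by continuity for all $b$.

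For $(ii)$, put $V=\varphi(\frac12)$ and define $\varphi_0,\varphi_1$ by
\[
\varphi\Big(\frac c2\Big)=V\varphi_0(c),\qquad
\varphi\Big(\frac{1+c}2\Big)=V+(1-V)\varphi_1(c).
\]
These two functions are built by the rule \eqref{midpoint} from the variables $U_I$ with $I\subseteq[0,\frac12]$ and $I\subseteq[\frac12,1]$, respectively. So each is a copy of $\varphi$ independent of $V$. Take $U=V$ if $\varepsilon=0$, and $U=1-V$ if $\varepsilon=1$.
\end{proof}

We discard the null event on which $\varphi$ is not a homeomorphism. Let $\mu_b$ be the law of $\varphi(b)$, and put
\begin{equation}\label{Hdef}
H_b(z)=\E\,\frac1{1-\varphi(b)z}=\int_{[0,1]}\frac{d\mu_b(t)}{1-tz},
\qquad b\in[0,1],\quad z\in\Lambda.
\end{equation}
The same formula defines $H_b(1)\in[1,+\infty]$. The integrand is uniformly bounded for $z$ in a compact subset of $\Lambda$. Therefore $H_b(z)$ is holomorphic in $z$ and jointly continuous on $[0,1]\times\Lambda$. We have $H_0(z)=1$, $H_1(z)=1/(1-z)$, and
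\begin{equation}\label{ImH}
\im H_b(z)=\im z\cdot\E\,\frac{\varphi(b)}{|1-\varphi(b)z|^2}.
\end{equation}

\begin{lem}\label{ode}
If $b=\frac{\varepsilon+c}2$ with $\varepsilon\in\{0,1\}$ and $c\in[0,1]$, then
\[
\big(zH_b(z)\big)'=H_{\varepsilon}(z)H_c(z),\qquad z\in\Lambda.
\]
\end{lem}

\begin{proof}
Put $p=1-\varepsilon z$ and $q=1-\varphi(c)z$. By Lemma \ref{DF}, $(ii)$,
\[
\big(zH_b(z)\big)'=\E\,\frac1{(1-\varphi(b)z)^2}
=\E\int_0^1\frac{du}{((1-u)p+uq)^2}
=\E\,\frac1{pq}=H_{\varepsilon}(z)H_c(z).\qedhere
\]
\end{proof}

\begin{prop}\label{rep}
$(i)$ If $\bk$ is a finite index, then $\tLi_{\bk}(z)=H_{\beta(\bk)}(z)$ for $|z|\leq1$, the value $+\infty$ being allowed at $z=1$.

$(ii)$ If $\bk$ is an infinite index, then $H_{\beta(k_1,\ldots,k_r)}\to H_{\beta(\bk)}$ locally uniformly on $\Lambda$, and also at $z=1$. Thus $\tLi_{\bk}=H_{\beta(\bk)}$ on $\Lambda\cup\{1\}$.

$(iii)$ The value $H_b(1)$ is finite if and only if $b<\frac12$.
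\end{prop}

\begin{proof}
Write $H_c(z)=\sum_{n\geq1}x_nz^{n-1}$. By Lemma \ref{ode}, the coefficient of $z^{n-1}$ is $x_n/n$ in $H_{c/2}$ and $(x_1+\cdots+x_n)/n$ in $H_{(1+c)/2}$. Hence it is $(x_1+\cdots+x_n)/n^k$ in $H_{2^{-k}(1+c)}$. With the convention $\beta(\varnothing)=0$,
\[
\beta(k_1,\ldots,k_r)=2^{-k_1}\big(1+\beta(k_2,\ldots,k_r)\big).
\]
Induction on $r$, starting from $H_0=1$, shows that $\tLi_{\bk}$ is the Taylor series of $H_b$ for $b=\beta(\bk)$. Its partial sums are $\E\sum_{0\leq n<N}(\varphi(b)z)^n$, and $\varphi(b)<1$. For $|z|\leq1$ they tend to $H_b(z)$, by bounded convergence if $z\neq1$ and by monotone convergence if $z=1$. This proves $(i)$.

The numbers $\beta(k_1,\ldots,k_r)$ increase to $\beta(\bk)$. So $(ii)$ follows from joint continuity on $[0,1]\times\Lambda$ and from monotone convergence at $z=1$.

For $(iii)$, observe that $H_b(1)$ is nondecreasing in $b$ and that $H_{1/2}(1)=\sum_n1/n=+\infty$. The index $(2,1,\ldots,1)$ with $r$ ones has coordinate $b=\frac12-2^{-r-2}$, and for this $b$ part $(i)$ gives
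\[
H_b(1)\leq\sum_{n\geq1}\frac{(1+\log n)^r}{n^2}<+\infty.\qedhere
\]
\end{proof}

\section{Complete monotonicity and univalence}\label{sec:cm}
Recall that $(x_n)_{n\geq0}$ is completely monotone if $\Delta^mx_n\geq0$ for all $m,n\geq0$, where $\Delta x_n=x_n-x_{n+1}$. The univalence of $zH_b(z)$ is a case of a theorem of Wirths \cite{wir}, but one direct argument covers both functions. The later sections do not depend on this one.

\begin{proof}[Proof of Theorem \ref{cm}]
Let $b=\beta(\bk)>0$. Part $(i)$ follows from Proposition \ref{rep} with $\mu=\mu_b$, because the coefficients $x_n=\int t^nd\mu_b$ satisfy $\Delta^mx_n=\int t^n(1-t)^md\mu_b\geq0$.

For $(ii)$, let $z,w$ be distinct points of $\mathcal{D}$ and put $R(t)=(1-tz)^{-1}(1-tw)^{-1}$. Then
\[
\frac{zH_b(z)-wH_b(w)}{z-w}=\int R(t)\,d\mu_b(t),\qquad
\frac{H_b(z)-H_b(w)}{z-w}=\int tR(t)\,d\mu_b(t).
\]
For $0\leq t\leq1$, the argument of $1-tz$ lies between $0$ and $\arg(1-z)\in(-\frac\pi2,\frac\pi2)$, so it differs from $\frac12\arg(1-z)$ by less than $\frac\pi4$. The same holds for $w$. Hence $\sqrt{1-z}\sqrt{1-w}\,R(t)$, with principal square roots, has positive real part. Since $\varphi(b)>0$, neither integral vanishes.
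\end{proof}

\section{Separation of the curves}\label{sec:separation}
The function $H_b$ is positive on $(-\infty,1)$. In view of \eqref{ImH} and $H_0=1$, it takes no value in $(-\infty,0]$ on $\Lambda$. Thus the principal logarithm
\[
G_b(z)=\log H_b(z)=bz+O(z^2)
\]
is holomorphic on $\Lambda$ and continuous in $b$, and $0\leq\im G_b(z)<\pi$ when $\im z>0$.

\begin{prop}\label{arg}
If $\im z>0$, then $\im G_b(z)=\arg H_b(z)$ is a nondecreasing function of $b\in[0,1]$.
\end{prop}

\begin{proof}
Let $\mathcal{K}$ be the set of continuous functions $K:[0,1]^2\to\mathbb{R}$ such that $K(s,t)=-K(t,s)$ and $K(s,t)\geq0$ for $s\leq t$. We claim that every dyadic interval $[a,b]$ satisfies
\begin{equation}\label{lr}
\iint K(s,t)\,d\mu_a(s)\,d\mu_b(t)\geq0\qquad\text{for all }K\in\mathcal{K}.
\end{equation}
At level $0$ this reads $K(0,1)\geq0$. An interval of level $m+1$ has the form $[\frac{\varepsilon+a}2,\frac{\varepsilon+b}2]$, where $[a,b]$ has level $m$ and $\varepsilon\in\{0,1\}$. By Lemma \ref{DF}, $(ii)$,
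\[
\iint K\,d\mu_{(\varepsilon+a)/2}\,d\mu_{(\varepsilon+b)/2}=\iint K_{\varepsilon}\,d\mu_a\,d\mu_b,
\]
where
\[
K_{\varepsilon}(x,y)=\int_0^1\!\!\int_0^1K\big((1-u)\varepsilon+ux,\,(1-v)\varepsilon+vy\big)\,du\,dv.
\]
The function $K_{\varepsilon}$ is continuous and antisymmetric. For $0<x<y<1$, the numbers $K_0(x,y)$ and $K_1(x,y)$ are the averages of $K$ over the rectangles
\begin{align*}
[0,x]\times[0,y]&=[0,x]^2\cup\big([0,x]\times[x,y]\big),\\
{}[x,1]\times[y,1]&=[y,1]^2\cup\big([x,y]\times[y,1]\big).
\end{align*}
In each case the square contributes $0$ by antisymmetry, and $K\geq0$ on the other piece. Hence $K_{\varepsilon}\in\mathcal{K}$, and \eqref{lr} follows by induction.

Now apply \eqref{lr} to
\[
K(s,t)=\im\frac1{(1-s\overline z)(1-tz)}=\frac{(t-s)\im z}{|1-sz|^2|1-tz|^2}.
\]
We obtain $\im\big(\overline{H_a(z)}H_b(z)\big)\geq0$. As both arguments lie in $[0,\pi)$, this means $\arg H_a(z)\leq\arg H_b(z)$. Chaining the intervals of one level gives monotonicity on the dyadic rationals, and continuity extends it to $[0,1]$.
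\end{proof}

Denote by $\mathcal{P}$ the set of holomorphic functions $f$ on $\Lambda$ which are real on $(-\infty,1)$, vanish at $0$, and satisfy $\im f(z)\geq0$ for $\im z>0$.

\begin{Cor}\label{pick}
$(i)$ If $0\leq a<b\leq1$, then $G_b-G_a$ is a nonzero element of $\mathcal{P}$.

$(ii)$ If $0<b\leq1$, then $zG_b'(z)$ is a nonzero element of $\mathcal{P}$.
\end{Cor}

\begin{proof}
Both functions are real on $(-\infty,1)$ and vanish at $0$, where their derivatives are $b-a$ and $b$. It remains to check the sign of the imaginary part for $\im z>0$. For $(i)$ this is Proposition \ref{arg}. For $(ii)$, write $b=\frac{\varepsilon+c}2$ as in Lemma \ref{ode}. Then
\[
1+zG_b'=\frac{(zH_b)'}{H_b}=\exp(G_{\varepsilon}+G_c-G_b).
\]
By Proposition \ref{arg}, $\im G_b$ lies between $\im G_{\varepsilon}$ and $\im G_c$. Therefore so does $\im(G_{\varepsilon}+G_c-G_b)$. In particular this number is in $[0,\pi)$, and $\im(zG_b')\geq0$.
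\end{proof}

We use Nevanlinna's theorem in the following form; see Chapter II of \cite{don}. A holomorphic function on the upper half-plane with nonnegative imaginary part can be written as
\[
f(z)=A+Bz+\int_{\mathbb{R}}\frac{1+xz}{x-z}\,d\rho(x),
\]
with $A\in\mathbb{R}$, $B\geq0$, and $\rho$ a finite nonnegative measure. Moreover, $\rho$ vanishes on any open interval across which $f$ continues holomorphically with real values.

For $f\in\mathcal{P}$, the measure $\rho$ is thus carried by $[1,+\infty)$, and the formula holds on $\Lambda$. Subtracting $f(0)=0$ and putting $t=1/x$, we get
\begin{equation}\label{nev}
f(z)=Bz+\int_{[1,+\infty)}\frac{(1+x^{-2})z}{1-z/x}\,d\rho(x)=\int_{[0,1]}\frac{z}{1-tz}\,d\nu(t)
\end{equation}
for a finite nonnegative measure $\nu$. This form of the theorem can also be found in \cite{lp}.

\begin{lem}\label{signs}
Let $f\in\mathcal{P}$ and $s,\theta\in(0,\pi)$.

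$(i)$ If $s\leq\theta$, then $\re\big(e^{-i\theta/2}f(e^{is})\big)\geq0$.

$(ii)$ If $s\geq\theta$ and $f$ is not identically zero, then $\im\big(e^{-i\theta/2}f(e^{is})\big)>0$.
\end{lem}

\begin{proof}
By \eqref{nev},
\[
e^{-i\theta/2}f(e^{is})=\int_{[0,1]}\frac{e^{i(s-\theta/2)}-te^{-i\theta/2}}{|1-te^{is}|^2}\,d\nu(t).
\]
If $s\leq\theta$, then $|s-\frac\theta2|\leq\frac\theta2<\frac\pi2$, so the numerator has real part $\cos(s-\frac\theta2)-t\cos\frac\theta2\geq0$. If $s\geq\theta$, then $0<s-\frac\theta2<\pi$, so it has imaginary part $\sin(s-\frac\theta2)+t\sin\frac\theta2>0$.
\end{proof}

\begin{Thm}\label{sep}
The map $(b,\theta)\mapsto H_b(e^{i\theta})$ is injective on $(0,1]\times(0,\pi)$.
\end{Thm}

\begin{proof}
Take two distinct pairs $(a,\omega)$ and $(b,\theta)$, named so that either $a<b$, or $a=b$ and $\omega>\theta$. Put $f=G_b-G_a$ and $g(z)=zG_a'(z)$. By Corollary \ref{pick}, both belong to $\mathcal{P}$, the function $g$ is nonzero, and $f$ is nonzero if $a<b$. It suffices to show that
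\[
\delta:=e^{-i\theta/2}\big(G_b(e^{i\theta})-G_a(e^{i\omega})\big)
=e^{-i\theta/2}f(e^{i\theta})+i\int_{\omega}^{\theta}e^{-i\theta/2}g(e^{is})\,ds
\]
does not vanish. If $\omega\leq\theta$, then $a<b$, and Lemma \ref{signs} gives
\[
\im\delta=\im\big(e^{-i\theta/2}f(e^{i\theta})\big)+\int_{\omega}^{\theta}\re\big(e^{-i\theta/2}g(e^{is})\big)\,ds>0,
\]
the first term being positive and the second nonnegative. If $\omega>\theta$, the same lemma gives
\[
\re\delta=\re\big(e^{-i\theta/2}f(e^{i\theta})\big)+\int_{\theta}^{\omega}\im\big(e^{-i\theta/2}g(e^{is})\big)\,ds>0,
\]
the first term being nonnegative and the second positive.
\end{proof}

\section{The correspondence on the closed disc}\label{sec:correspondence}
We regard $\mathcal{H}\cup\{\infty\}$ as a subset of the Riemann sphere. The map $u\mapsto1/(1-u)$ is a homeomorphism from $\Ubar$ onto this set. It takes $\mathcal{U}$ onto $\mathcal{H}^{o}$, and its inverse is $w\mapsto1-1/w$. For $u=bz$ with $b\in[0,1]$ and $z\in S^1$, put
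\[
W(u)=\frac1{1-\varphi(b)z},\qquad \Phi(u)=\E\,W(u)=H_b(z).
\]
These definitions are unambiguous at $u=0$, where both values are $1$. The random map $W:\Ubar\to\mathcal{H}\cup\{\infty\}$ is continuous. Its mean $\Phi$ also takes values in $\mathcal{H}\cup\{\infty\}$, and Proposition \ref{rep}, $(iii)$, shows that
\begin{equation}\label{slit}
\Phi^{-1}(\infty)=[\tfrac12,1].
\end{equation}

\begin{prop}\label{onto}
The map $\Phi:\Ubar\to\mathcal{H}\cup\{\infty\}$ is continuous and surjective.
\end{prop}

\begin{proof}
Continuity at a point $u\notin[0,1]$ follows from the joint continuity of $H_b(z)$ on $[0,1]\times\Lambda$. Let $u_j\to u\in[0,1]$. If $u<\frac12$, choose $c$ with $u<c<\frac12$. For large $j$ we have $|W(u_j)|\leq W(c)$, and $W(c)$ is integrable by \eqref{slit}. Thus $\Phi(u_j)\to\Phi(u)$ by dominated convergence.

Suppose that $u\geq\frac12$. We must show that $\Phi(u_j)\to\infty$, and may assume that each $\Phi(u_j)$ is finite. The real part of $W(u_j)$ is positive, and its imaginary part has the sign of $\im u_j$, which is not random. Hence
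\[
2|\Phi(u_j)|\geq\re\Phi(u_j)+|\im\Phi(u_j)|
=\E\big(\re W(u_j)+|\im W(u_j)|\big)\geq\E\,|W(u_j)|.
\]
By Fatou's lemma, the lower limit of the right-hand side is at least $\E\,W(u)=+\infty$. This proves continuity.

It follows that $\Psi=1-1/\Phi$ is a continuous map from $\Ubar$ to itself. Since $H_1(z)=1/(1-z)$, it fixes every point of $S^1$. If $\Psi$ omitted a point of $\mathcal{U}$, then composing it with the radial projection from that point would give a retraction of $\Ubar$ onto $S^1$. No such retraction exists (Theorem 55.2 of \cite{mun}). So $\Psi$ is surjective, and so is $\Phi$.
\end{proof}

\begin{prop}\label{inj}
The map $\Phi$ is strictly increasing on $[-1,\frac12)$ and injective on $\Ubar\setminus[\frac12,1]$.
\end{prop}

\begin{proof}
On $[-1,\frac12)$ the random function $W$ is real and strictly increasing, and its mean is finite. This gives the first assertion. By \eqref{ImH}, $\im\Phi(u)$ is positive, zero or negative together with $\im u$. It therefore remains to prove injectivity on each of the parts $\im u>0$ and $\im u<0$ of $\Ubar$. The first is Theorem \ref{sep}, and the second follows from $\Phi(\overline u)=\overline{\Phi(u)}$.
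\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Polar coordinates identify $S^1\times(0,1]$ with $\Ubar\setminus\{0\}$, and $\beta(\mathcal{T})=(0,\frac12)$. Thus $\tau_{\mathcal{S}}$ is a homeomorphism onto $X$. By Proposition \ref{rep}, $(ii)$, the map $\eta_{\mathcal{S}}\circ\tau_{\mathcal{S}}^{-1}$ is the restriction of $\Phi$ to $X$.

Since $\Phi(0)=1$, Proposition \ref{inj} and \eqref{slit} give $X=\Phi^{-1}(\mathcal{H}\setminus\{1\})$. By Propositions \ref{onto} and \ref{inj}, $\Phi$ is therefore a continuous bijection from $X$ onto $\mathcal{H}\setminus\{1\}$. If $C\subseteq\Ubar$ is closed, then $\Phi(C)$ is compact and
\[
\Phi(C\cap X)=\Phi(C)\cap(\mathcal{H}\setminus\{1\}).
\]
So this bijection is a closed map, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slices}]
We have $\tLi_{\bk}(\pm1)=\Phi(\pm\beta(\bk))$. On $[-1,\frac12]$ the function $\Phi$ is continuous and strictly increasing, and its values at $-1$, $0$, $\frac12$ are $\frac12$, $1$, $+\infty$. It therefore maps $(0,\frac12)$ bijectively onto $(1,+\infty)$, and $[-1,0)$ bijectively onto $[\frac12,1)$.
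\end{proof}

\section{Values at roots of unity and derived sets}\label{sec:cyclotomic}
The last theorem needs only the continuity and surjectivity of $\Phi$, so its proof is independent of Section \ref{sec:separation}.

\begin{proof}[Proof of Theorem \ref{cyc}]
Let $Y$ be the set of points $bz\notin[\frac12,1]$, where $b\in(0,1)$ is a dyadic rational and $z$ is a root of unity. A finite index has $\beta(\bk)\geq\frac12$ exactly when $k_1=1$. Hence $\mathcal{C}^{\star}=\Phi(Y)$ by Proposition \ref{rep}, $(i)$. For $u\in Y$ we have $\re W(u)>\frac12$ and $\Phi(u)\neq\infty$, so $\mathcal{C}^{\star}\subseteq\mathcal{H}^{o}$.

The set $Y$ is countable and dense in $\Ubar$. By Proposition \ref{onto}, its image $\mathcal{C}^{\star}$ is dense in $\mathcal{H}$, and thus in $\mathcal{H}^{o}$. Finally, $\mathcal{H}$ is closed in $\mathbb{C}$ and none of its points is isolated, so every dense subset of $\mathcal{H}$ has derived set $\mathcal{H}$. Applying this first to $\mathcal{C}^{\star}$ and then to $\mathcal{H}$ itself gives all the derived sets.
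\end{proof}

\begin{thebibliography}{99}

\bibitem{don}
W.~F. Donoghue, Jr., \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{df}
L.~E. Dubins and D.~A. Freedman, \emph{Random distribution functions}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 1, Univ. California Press, 1967, 183--214.

\bibitem{dpt}
J.-J. Duchamps, J. Pitman and W. Tang, \emph{Renewal sequences and record chains related to multiple zeta sums}, arXiv:1707.07776.

\bibitem{gmw}
S. Graf, R.~D. Mauldin and S.~C. Williams, \emph{Random homeomorphisms}, Adv. Math. \textbf{60} (1986), 239--359.

\bibitem{hmo}
M. Hirose, H. Murahara and T. Onozuka, \emph{Multiple zeta-star values for indices of infinite length}, arXiv:2309.09201.

\bibitem{koz}
G. Kozma, \emph{Random homeomorphisms and Fourier expansions -- the pointwise behavior}, arXiv:math/0511036.

\bibitem{lit}
J. Li, \emph{The topology of the set of multiple zeta-star values}, arXiv:2309.07569.

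\bibitem{li}
J. Li, \emph{The derived set of multiple star polylogarithms}, arXiv:2609.03653.

\bibitem{lider}
J. Li, \emph{The derivative function of the zeta-star correspondence}, arXiv:2609.31249.

\bibitem{lp}
J.-G. Liu and R.~L. Pego, \emph{On generating functions of Hausdorff moment sequences}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8499--8518.

\bibitem{mun}
J.~R. Munkres, \emph{Topology}, 2nd ed., Prentice Hall, 2000.

\bibitem{rss}
S. Ruscheweyh, L. Salinas and T. Sugawa, \emph{Completely monotone sequences and universally prestarlike functions}, Israel J. Math. \textbf{171} (2009), 285--304.

\bibitem{sy}
J.~G. Shanthikumar and D.~D. Yao, \emph{Bivariate characterization of some stochastic order relations}, Adv. in Appl. Probab. \textbf{23} (1991), 642--659.

\bibitem{wir}
K.-J. Wirths, \emph{\"Uber totalmonotone Zahlenfolgen}, Arch. Math. (Basel) \textbf{26} (1975), 508--517.

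\end{thebibliography}

\end{document}
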